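\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\rr{\mathbb{R}}
\newcommand\hh{\mathbb{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cD{\mathcal{D}}
\newcommand\cH{\mathcal{H}}
\newcommand\cS{\mathcal{S}}
\newcommand\ii{\mathrm{i}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}

\begin{document}
\title[Fractional wave equations with VMO coefficients]
{A short proof of weighted estimates for fractional wave equations
with VMO coefficients}
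\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong and Liu on the solvability, in
weighted mixed-norm spaces, of time fractional wave equations whose leading
coefficients have small mean oscillation. The main estimate comes from
commuting a Marcinkiewicz multiplier with a single polynomial. The argument
covers non-divergence and divergence form equations in the whole space, a half
space, and domains.
\end{abstract}
\maketitle

\section{Introduction}

We consider the fractional wave equations
\begin{gather}
\partial_t^\alpha u-a^{ij}D_{ij}u-b^iD_iu-cu=f,\label{nondiv}\\
\partial_t^\alpha u-D_i(a^{ij}D_ju+a^iu)-b^iD_iu-cu=D_ig_i+f\label{div}
\end{gather}
in $\Omega_T=(0,T)\times\Omega$, where $\Omega\subset\rr^d$ and
$\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(1,2)$. The
initial values of $u$ and $\partial_tu$ are zero, and so is $u$ on the lateral
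boundary if there is one. Such equations model waves in viscoelastic
materials \cite{Mainardi}.

An operator-theoretic $L_p$ theory was developed by Zacher \cite{Zacher}. Kim,
Kim, and Lim \cite{KKL} used the fundamental solution to obtain mixed-norm
estimates when the $a^{ij}$ are uniformly continuous in $x$ and piecewise
continuous in $t$. Muckenhoupt weights were included in \cite{HKP} for the
Laplacian and in \cite{Park} for continuous coefficients. For
$\alpha\in(0,1)$, coefficients that are only measurable in time are treated in
\cite{DK19,DK21}, and in \cite{DR} for operators that are also nonlocal in
space.

For $\alpha\in(1,2)$, Dong and Liu \cite{DL} proved that \eqref{nondiv} is
uniquely solvable, with
\[
\norm{\partial_t^\alpha u}_{p,q,w}+\sum_{k=0}^2\norm{D^ku}_{p,q,w}
\le N\norm{f}_{p,q,w}
\]
for all $p,q\in(1,\infty)$ and all products $w$ of an $A_p$ weight in $t$ and
an $A_q$ weight in $x$, provided that the $a^{ij}$ have small mean oscillation
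on small cylinders. They proved the corresponding result for \eqref{div} as
well. Their proof, the only one that we know of, starts from \cite{KKL}. It
splits the solution by solving a Dirichlet problem on a cube, and estimates
both parts with sequences of time cutoffs and a Sobolev bootstrap. A partition
of unity and an induction over short time intervals then give the result in
the whole space.

Our proof rests on two observations. First, remove the low frequencies from
the constant coefficient solution operator. Because $\alpha>1$, the remaining
symbol still satisfies the Marcinkiewicz condition after \emph{one} derivative
in the time frequency and any number of derivatives in the spatial
frequencies. By Leibniz's rule, the operator is then bounded in
$L_s(|\rho|^{-s})$, where
\[
\rho(t,x)=(t+\ii)(1+|x|^2)^d .
\]
For every $s>1$ the weight $|\rho|^{-s}$ is integrable, so this one bound
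controls the whole memory of the equation by a maximal function. The low
frequencies are smooth regardless of the equation, and a mean oscillation
estimate follows at once. Second, a dilation and the factor $e^{-t}$ turn
$\partial_t^\alpha$ into $(1+\partial_t)^\alpha$ on the whole time axis. The
same bound then handles large cylinders and lower-order terms, and the method
of continuity gives both existence and causality.

We use no result of \cite{DL} and no other theorem on fractional equations.
The general tools that we need are listed at the end of Section \ref{sec2}.
Several ideas are borrowed. The scheme of freezing coefficients in a sharp
function estimate is Krylov's \cite{K07}, in the weighted form of
\cite{DK18,DK21,DL}; the theory with VMO coefficients goes back to \cite{CFL}.
Measuring oscillation against a mollification is in the spirit of
\cite{Martell}. Exponential time weights, and commutators of multipliers with
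polynomials, are standard devices. The localization near a boundary follows
\cite[Chapter 8]{K08} and \cite[Appendix B]{DL}.

Section \ref{sec2} contains the statements. Sections \ref{sec3} and \ref{sec4}
give the complete proof of the main theorem, which concerns \eqref{nondiv} in
the whole space. Boundaries are treated in Section \ref{sec5} and equation
\eqref{div} in Section \ref{sec6}.

\section{Notation and Main Results}\label{sec2}

For smooth $u$ with $u(0,\cdot)=\partial_tu(0,\cdot)=0$,
\[
\partial_t^\alpha u(t,x)=\frac1{\Gamma(2-\alpha)}
\int_0^t(t-t')^{1-\alpha}\partial_t^2u(t',x)\,dt'.
\]
We write $z=(t,x)$, $r\circ z=(r^{2/\alpha}t,rx)$, and $n=d+2/\alpha$.
Cylinders are labeled by their centers:
\[
Q_1=(-\tfrac12,\tfrac12)\times B_1,\qquad Q_r=r\circ Q_1,\qquad Q_r(z)=z+Q_r.
\]
The average of $h$ over $E$ is $(h)_E$, and $\osc(h;E)=(|h-(h)_E|)_E$. Set
\[
h^\#(z)=\sup_{r>0}\osc(h;Q_r(z)),\qquad
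\cM h(z)=\sup_{I\times B\ni z}(|h|)_{I\times B},\qquad
\cM_sh=(\cM|h|^s)^{1/s},
\]
where $I$ is an interval and $B$ is a ball. We denote by $T_m$ the Fourier
multiplier on $\rr^{d+1}$ with symbol $m(\tau,\xi)$. If $m$ is smooth with
polynomially bounded derivatives, $T_m$ acts on the Schwartz class $\cS$ and on
$\cS'$. Coefficients are real, while other functions may be complex valued.

The notation $[w]_{p,q,\Omega}\le K_1$ means that $w=w_1(t)w_2(x)$ with
$[w_1]_{A_p(\rr)}\le K_1$ and $[w_2]_{A_q(\Omega)}\le K_1$. Here
\[
[w_2]_{A_q(\Omega)}=\sup_B\,(w_2)_{B\cap\Omega}
\big(w_2^{-1/(q-1)}\big)_{B\cap\Omega}^{q-1},
\]
the supremum being over balls centered in $\Omega$. The norm in
$L_{p,q,w}(I\times\Omega)$ is
\[
\norm{h}_{p,q,w}=\Big(\int_I\Big(\int_\Omega|h|^qw_2\,dx\Big)^{p/q}
w_1\,dt\Big)^{1/p}.
\]
The space $\hh^{-1}_{p,q,w}$ consists of the distributions $D_ig_i+f$, normed
by the infimum of $\norm{g}_{p,q,w}+\norm{f}_{p,q,w}$ over all such
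representations.

For $k=1,2$ and $S\in\rr$, let $\cD^k_S(\Omega)$ be the set of functions $u$
with compact support in $(S,\infty)\times\overline\Omega$ that vanish on
$\rr\times\partial\Omega$ and have $\partial_t^jD^\beta u$ bounded for all
$j\ge0$ and $|\beta|\le k$. The solution spaces
$\mathring\hh^{\alpha,2}_{p,q,w,0}(\Omega_T)$ and
$\mathring\cH^{\alpha,1}_{p,q,w,0}(\Omega_T)$ are the closures of
$\cD_0^2(\Omega)$ and $\cD_0^1(\Omega)$, restricted to $\Omega_T$, in the
respective norms
\begin{align*}
\norm{u}_{\hh^{\alpha,2}_{p,q,w}}&=\norm{\partial_t^\alpha u}_{p,q,w}
+\norm{u}_{p,q,w}+\norm{Du}_{p,q,w}+\norm{D^2u}_{p,q,w},\\
\norm{u}_{\cH^{\alpha,1}_{p,q,w}}&=\norm{\partial_t^\alpha u}_{\hh^{-1}_{p,q,w}}
+\norm{u}_{p,q,w}+\norm{Du}_{p,q,w}.
\end{align*}
The ring is omitted when $\Omega=\rr^d$.

\begin{remark}
These are the spaces of \cite{DL}. In the whole space, that paper uses the
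closure of the smooth functions on $[0,T]\times\rr^d$ that vanish for large
$|x|$ and have zero Cauchy data. To approximate such a function from
$\cD_0^k$, extend it by zero to $t<0$ and mollify in $t$ with a kernel
supported in $t>0$. For the converse, mollify in $x$. Both operations commute
with $\partial_t^\alpha$. Near a boundary one first cuts off in $x$, flattens
the boundary, and reflects oddly. On a curved boundary, the approximating
functions that vanish there are understood to be $C^{k-1,1}$ in $x$.
\end{remark}

The first assumption is in force throughout.

\begin{assumption}\label{ell}
For some $\delta\in(0,1)$, the coefficients are measurable on $\rr^{d+1}$, are
bounded by $\delta^{-1}$, and satisfy $a^{ij}\xi_i\xi_j\ge\delta|\xi|^2$ for
$\xi\in\rr^d$.
\end{assumption}

\begin{assumption}[$\gamma_0$]\label{bmo}
For some $R_0\in(0,1]$, we have $\osc(a^{ij};Q_r(z))\le\gamma_0$ for all $i$,
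$j$, $z$, and $r\le R_0$.
\end{assumption}

\begin{assumption}[$\theta$]\label{dom}
For some $R_2\in(0,1]$ and each $x_0\in\partial\Omega$, after a rigid motion,
\[
\Omega\cap B_{R_2}(x_0)=\{x\in B_{R_2}(x_0):x^1>\phi(x')\},
\]
where $\phi$ is $\theta$-Lipschitz on the $(d-1)$-dimensional ball
$B'_{R_2}(x_0')$. For equation \eqref{nondiv} we also require
$|D^2\phi|\le\delta^{-1}$ on that ball.
\end{assumption}

The half space $\rr^d_+=\{x^1>0\}$ satisfies Assumption \ref{dom} for every
$\theta$ with $R_2=1$, and so does $\rr^d$, vacuously.

In the following statements, $\alpha\in(1,2)$, $T\in(0,\infty)$,
$p,q\in(1,\infty)$, and $[w]_{p,q,\Omega}\le K_1$. The constants $\gamma_0$
and $\theta$ depend only on $d,\delta,\alpha,p,q,K_1$. So does every constant
$N$ in this paper, unless other parameters are indicated. The main theorem is
the first one.

\begin{theorem}\label{main}
Let $\Omega=\rr^d$. There is $\gamma_0\in(0,1)$ such that, if Assumption
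\ref{bmo} $(\gamma_0)$ holds, then for each $f\in L_{p,q,w}(\rr^d_T)$ equation
\eqref{nondiv} has exactly one solution
$u\in\hh^{\alpha,2}_{p,q,w,0}(\rr^d_T)$, and
\begin{equation}\label{est}
\norm{u}_{\hh^{\alpha,2}_{p,q,w}}\le N\norm{f}_{p,q,w},
\end{equation}
where $N$ also depends on $R_0$ and $T$.
\end{theorem}

\begin{theorem}\label{main2}
There are $\gamma_0,\theta\in(0,1/3)$ such that, if Assumptions \ref{bmo}
$(\gamma_0)$ and \ref{dom} $(\theta)$ hold, then for each
$f\in L_{p,q,w}(\Omega_T)$ equation \eqref{nondiv} has exactly one solution
$u\in\mathring\hh^{\alpha,2}_{p,q,w,0}(\Omega_T)$. It satisfies \eqref{est},
where $N$ also depends on $R_0$, $R_2$, and $T$.
\end{theorem}

\begin{theorem}\label{main3}
There are $\gamma_0,\theta\in(0,1/3)$ such that, if Assumptions \ref{bmo}
$(\gamma_0)$ and \ref{dom} $(\theta)$ hold, then for all
$f,g_i\in L_{p,q,w}(\Omega_T)$ equation \eqref{div} has exactly one solution
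$u\in\mathring\cH^{\alpha,1}_{p,q,w,0}(\Omega_T)$, and
\[
\norm{u}_{\cH^{\alpha,1}_{p,q,w}}\le N\big(\norm{f}_{p,q,w}+\norm{g}_{p,q,w}\big),
\]
where $N$ also depends on $R_0$, $R_2$, and $T$.
\end{theorem}

Theorem \ref{main} is Theorem 2.6 in the February 2021 version of \cite{DL}.
Theorems \ref{main2} and \ref{main3} contain its Theorems 2.7--2.11.

We shall use three general facts.

\smallskip\noindent
(F1) \emph{The Marcinkiewicz theorem} \cite[Corollary 6.2.5]{Grafakos}. If
$m\in C^\infty(\rr^{d+1})$ and
$|\tau^k\xi^\nu\partial_\tau^k\partial_\xi^\nu m|\le N_0$ for all
$(k,\nu)\in\{0,1\}^{d+1}$, then the norm of $T_m$ in $L_s(\rr^{d+1})$ is at
most $N(d,s)N_0$ for every $s\in(1,\infty)$.

\smallskip\noindent
(F2) \emph{Extrapolation} \cite[Theorem 2.5]{DK18}. There is $K'=K'(p,q,K_1)$
with the following property. If two functions on $\rr$ satisfy
$\norm{g}_{L_q(\tilde w)}\le N_0\norm{h}_{L_q(\tilde w)}$ whenever
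$[\tilde w]_{A_q}\le K'$, then
$\norm{g}_{L_p(w_1)}\le4N_0\norm{h}_{L_p(w_1)}$ whenever
$[w_1]_{A_p}\le K_1$.

\smallskip\noindent
(F3) \emph{Maximal and sharp functions.} If $[w]_{p,q,\rr^d}\le K_1$, there is
$s=s(d,p,q,K_1)>1$ such that, for $h\in L_{p,q,w}(\rr^{d+1})$,
\[
\norm{\cM_{s^2}h}_{p,q,w}\le N\norm{h}_{p,q,w},\qquad
\norm{h}_{p,q,w}\le N\norm{h^\#}_{p,q,w}.
\]
The second inequality is the Fefferman--Stein theorem
\cite[Corollary 2.7]{DK18}. For the first, Muckenhoupt's theorem in each
variable shows that $\cM$ is bounded when $p=q$, and (F2) removes this
restriction. Now apply this to $|h|^{s^2}$, with $s>1$ chosen so that
$w_1\in A_{p/s^2}$ and $w_2\in A_{q/s^2}$ \cite[Corollary 7.2.6]{Grafakos}.
We fix this $s$ from now on.

\section{Mean Oscillation Estimates}\label{sec3}

In this section $A=(A^{ij})$ is a constant matrix satisfying Assumption
\ref{ell}. Let $\Lambda=(1+\partial_t)^\alpha$ be the multiplier with symbol
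$(1+\ii\tau)^\alpha$. For $\lambda\in(0,1]$, put
\[
\zeta=\lambda+\ii\tau,\qquad
P_\lambda(\tau,\xi)=\zeta^\alpha+A^{ij}\xi_i\xi_j,\qquad
\ell=|\zeta|^{\alpha/2}+|\xi|.
\]
Thus $P_1$ is the symbol of $\Lambda-A^{ij}D_{ij}$. Since
$|\arg\zeta^\alpha|\le\alpha\pi/2<\pi$, we have
\begin{equation}\label{sector}
|P_\lambda|\ge N^{-1}\ell^2 .
\end{equation}
Fix $\chi\in C_0^\infty(\rr^{d+1})$ equal to $1$ on the unit ball, and recall
that $\rho=(t+\ii)(1+|x|^2)^d$.

\begin{lemma}\label{key}
Let $|\beta|\le2$, and let $m$ be either $(1-\chi)\xi^\beta/P_\lambda$ with
$\lambda\in(0,1]$, or $\xi^\beta/P_1$. Then, whenever
$\rho^{-1}F\in L_s(\rr^{d+1})$,
\[
\norm{\rho^{-1}T_mF}_{L_s}\le N\norm{\rho^{-1}F}_{L_s}.
\]
\end{lemma}

\begin{proof}
In both cases $\ell\ge1$ on $\supp m$, so we work where $\ell\ge1$. Let
$m_0=\xi^\beta/P_\lambda$. The derivative $\partial_\xi^\nu m_0$ is a linear
combination of terms $\xi^{\beta'}P_\lambda^{-l}$ with $l\ge1$ and
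$|\beta'|-2l\le-|\nu|$. By \eqref{sector} and $|\zeta|^\alpha\le\ell^2$, we
have $|\partial_\tau^kP_\lambda^{-l}|\le N|\zeta|^{\alpha-k}\ell^{-2l-2}$ for
$k=1,2$. Hence
\[
|\partial_\xi^\nu m_0|\le N(\nu)\ell^{-|\nu|},\qquad
|\partial_\tau^k\partial_\xi^\nu m_0|
\le N(\nu)|\zeta|^{\alpha-k}\ell^{-2-|\nu|}\quad(k=1,2).
\]
Now $|\tau|\le|\zeta|$, and $|\zeta|^{\alpha-1}\le\max(1,|\zeta|^\alpha)\le\ell^2$
because $\alpha>1$. It follows that
\[
|\tau^k\partial_\tau^{j+k}\partial_\xi^\nu m|\le N(\nu)\ell^{-|\nu|},
\qquad j,k\in\{0,1\}.
\]
The factor $1-\chi$ does not affect this bound, since $\ell\le N$ on
$\supp\chi$. By (F1), each $\partial_\tau^j\partial_\xi^\nu m$ with $j\le1$ is
an $L_s$ multiplier.

Write $F=\rho G$ with $G\in L_s$. The polynomial $\rho$ has degree one in $t$,
so Leibniz's rule on the Fourier side gives
\[
T_m(\rho G)=\sum_{j\le1,\ |\nu|\le2d}\frac{(-\ii)^{j+|\nu|}}{\nu!}\,
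(\partial_t^jD^\nu\rho)\,T_{\partial_\tau^j\partial_\xi^\nu m}G
\quad\text{in }\cS'.
\]
Divide by $\rho$ and use $|\partial_t^jD^\nu\rho|\le N|\rho|$.
\end{proof}

Since $s>1$, the function $|\rho|^{-s}$ is integrable. Let $\mu$ be the
probability measure with density proportional to $|\rho|^{-s}$, and set
\[
\av{h}_{z,r}=\int_{\rr^{d+1}}h(z+r\circ y)\,\mu(dy).
\]
The density is a product of radially decreasing functions of $t$ and of $x$.
Therefore $\mu$ is a mixture of uniform distributions on centered sets
$I\times B$, and
\begin{equation}\label{max}
\av{|h|}_{z,r}\le\cM h(z).
\end{equation}
In particular, (F3) gives $L_{p,q,w}(\rr^{d+1})\subset L_1(\mu)\subset\cS'$.

\begin{proposition}\label{mo}
Let $v\in\cS'$, and suppose that $U=(v,Dv,D^2v)$ and
$F=\Lambda v-A^{ij}D_{ij}v$ belong to $L_1(\mu)$. Then, for all
$z\in\rr^{d+1}$ and $r,\kappa\in(0,1]$,
\begin{align}
\osc(U;Q_{\kappa r}(z))&\le N\kappa\av{|U|}_{z,r}
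+N\kappa^{-n}\av{|F|^s}_{z,r}^{1/s},\label{small}\\
(|U|)_{Q_1(z)}&\le N\av{|F|^s}_{z,1}^{1/s}.\label{unit}
\end{align}
\end{proposition}

\begin{proof}
Write $\tilde h(y)=h(z+r\circ y)$. We have
$D^\beta v=T_{(\ii\xi)^\beta/P_1}F$, so after dilation the components of
$\tilde U$ are
\[
r^{2-|\beta|}\,T_{(\ii\xi)^\beta/P_\lambda}\tilde F,\qquad
|\beta|\le2,\quad\lambda=r^{2/\alpha}.
\]
When $r=1$, Lemma \ref{key} and H\"older's inequality give \eqref{unit}. For
any $r\le1$ they give
\[
(|\tilde U-T_\chi\tilde U|)_{Q_\kappa}
\le\kappa^{-n}(|\tilde U-T_\chi\tilde U|)_{Q_1}
\le N\kappa^{-n}\av{|F|^s}_{z,r}^{1/s}.
\]
The operator $T_\chi$ is convolution with a Schwartz function, and hence
\[
\sup_{Q_1}|\nabla_{t,x}T_\chi\tilde U|\le N\av{|U|}_{z,r}.
\]
As $Q_\kappa$ has diameter at most $3\kappa$, these two bounds imply
\eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

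We first study
\[
Lv=\Lambda v-a^{ij}D_{ij}v-b^iD_iv-cv
\]
on $\rr^{d+1}$ under the following condition, where $\gamma\in(0,1)$:
\begin{equation}\label{H}
\osc(a^{ij};Q_r(z))\le\gamma\ \text{ for all $z$ and }r\le1/\gamma,
\qquad|b^i|,|c|\le\gamma.
\end{equation}
Let $X=L_{p,q,w}(\rr^{d+1})$, with norm $\norm{\cdot}$, and keep the notation
$U=(v,Dv,D^2v)$. Let $W$ be the Banach space of $v\in\cS'$ for which
$\norm{v}_W=\norm{\Lambda v}+\norm{U}$ is finite.

\begin{proposition}\label{apriori}
There is $\gamma=\gamma(d,\delta,\alpha,p,q,K_1)>0$ such that \eqref{H}
implies $\norm{v}_W\le N\norm{Lv}$ for all $v\in W$.
\end{proposition}

\begin{proof}
Let $f=Lv$ and $K=\gamma^{-1/(2n)}\le1/\gamma$. Given $z$ and $r\le1$, freeze
the matrix $a=(a^{ij})$ at $A=(a)_{Q_{Kr}(z)}$. Integrating separately over
$Q_K$ and its complement, we get
\[
\av{|a-A|}_{z,r}\le NK^n\gamma+N\mu(\rr^{d+1}\setminus Q_K).
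\]
The right-hand side does not depend on $z$ or $r$, and it tends to zero with
$\gamma$. The function $F=\Lambda v-A^{ij}D_{ij}v$ satisfies
\begin{equation}\label{freeze}
|F|\le|f|+N(|a-A|+\gamma)|U|.
\end{equation}
Use H\"older's inequality with exponents $s/(s-1)$ and $s$, the boundedness of
$a-A$, and \eqref{max}. This yields
\[
\av{|F|^s}_{z,r}^{1/s}\le H(z):=\cM_sf(z)+\ep\,\cM_{s^2}U(z),
\]
where $\ep=\ep(\gamma,d,\delta,\alpha,s)\to0$ as $\gamma\to0$. By Proposition
\ref{mo}, for $\kappa\in(0,1)$ and every $z$,
\begin{equation}\label{point}
\sup_{r\le\kappa}\osc(U;Q_r(z))\le N\kappa\cM U(z)+N\kappa^{-n}H(z),
\qquad(|U|)_{Q_1(z)}\le NH(z).
\end{equation}
For $r>\kappa$, Fubini's theorem and the second inequality give
\[
\osc(U;Q_r(z))\le2(|U|)_{Q_r(z)}
\le\frac2{|Q_r|}\int_{Q_r(z)+Q_1}(|U|)_{Q_1(y)}\,dy
\le N\kappa^{-n}\cM H(z).
\]
Thus $U^\#\le N\kappa\cM U+N\kappa^{-n}(H+\cM H)$, and (F3) implies
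\[
\norm{U}\le N(\kappa+\kappa^{-n}\ep)\norm{U}+N\kappa^{-n}\norm{f}.
\]
Choose first $\kappa$ and then $\gamma$ so that
$N(\kappa+\kappa^{-n}\ep)\le1/2$. This bounds $\norm{U}$, and the equation
bounds $\norm{\Lambda v}$.
\end{proof}

For $S\in\rr$, let $X_S$ consist of the functions in $X$ that vanish for
$t<S$, and let $W_S$ be the closure of $\cD^2_S(\rr^d)$ in $W$. By translation
and cutoff, $W_S$ contains every Schwartz function that vanishes for $t\le S$.
The Fourier transform of $t_+^{1-\alpha}e^{-t}/\Gamma(2-\alpha)$ is
$(1+\ii\tau)^{\alpha-2}$. Hence, for $v\in\cD_S^2$,
\begin{equation}\label{conj}
\Lambda v=e^{-t}\partial_t^\alpha(e^tv),
\end{equation}
where the Caputo derivative starts at $S$. In particular, $\Lambda$ and $L$
map $W_S$ into $X_S$.

\begin{proposition}\label{iso}
Under \eqref{H}, with $\gamma$ as in Proposition \ref{apriori}, the map
$L:W_S\to X_S$ is an isomorphism for every $S\in\rr$.
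\end{proposition}

\begin{proof}
The operators $\sigma L+(1-\sigma)(\Lambda-\Delta)$, $0\le\sigma\le1$, all
satisfy the hypotheses of Proposition \ref{apriori}. They therefore have
closed range, and by the method of continuity it suffices to show that
$\Lambda-\Delta$ has dense range. For
$f\in C_0^\infty((S,\infty)\times\rr^d)$, let $v=T_mf\in\cS$, where
$m=((1+\ii\tau)^\alpha+|\xi|^2)^{-1}$. Then $(\Lambda-\Delta)v=f$. The symbol
$m$ extends to a bounded holomorphic function of $\tau$ in the lower half
plane, so $v=0$ for $t\le S$ by the Paley--Wiener theorem. Thus $v\in W_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma_0=\gamma$ from Proposition \ref{apriori}, and put
\[
R=(\gamma\delta R_0)^{-1},\qquad T'=R^{2/\alpha}T,\qquad
v(z)=e^{-t}u(R^{-1}\circ z).
\]
By \eqref{conj}, equation \eqref{nondiv} becomes
$Lv=R^{-2}e^{-t}f(R^{-1}\circ z)$ for $0<t<T'$. The coefficients of $L$ are
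$a^{ij}$, $R^{-1}b^i$, and $R^{-2}c$, evaluated at $R^{-1}\circ z$, so they
satisfy \eqref{H}. Dilations preserve the $A_p$ and $A_q$ constants, and
$e^{-T'}\le e^{-t}\le1$ on $(0,T')$. It is therefore enough to prove the
theorem for $L$ on $(0,T')$.

For existence, extend the right-hand side by zero, solve in $W_0$ by
Proposition \ref{iso}, and restrict to $(0,T')$.

For the estimate, let $v\in\cD_0^2$. By Proposition \ref{iso} there is
$v'\in W_{T'}$ with $Lv'=1_{t>T'}Lv$. Both $v'$ and $\Lambda v'$ vanish for
$t<T'$, so Proposition \ref{apriori} gives
\[
\norm{1_{t<T'}\Lambda v}+\norm{1_{t<T'}U}\le\norm{v-v'}_W
\le N\norm{1_{t<T'}Lv}.
\]
By density, this proves \eqref{est} for every element of the solution space,
and uniqueness follows.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec5}

Now let $X=L_{p,q,w}(\rr\times\Omega)$, define $X_S$ as before, and let $W_S$
be the closure of $\cD_S^2(\Omega)$ in the norm $\norm{\cdot}_W$. The last
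proof used only the substitution $u\mapsto v$ and the following statement:
\begin{equation}\label{goal}
\text{for every $S$, the map $L:W_S\to X_S$ is onto, and }
\norm{v}_W\le N\norm{Lv}.
\end{equation}
It remains to prove \eqref{goal} for small $\gamma$.

\subsection{The half space case}\label{half}
Let $\Omega=\rr^d_+$ and $v\in\cD^2_S(\Omega)$. Given a constant matrix $A$,
which we may replace by its symmetric part, set
\[
Jx=x-2x^1Ae_1/A^{11}.
\]
This linear map fixes $\{x^1=0\}$ and satisfies $(Jx)^1=-x^1$, $J^2=I$, and
$JAJ^{\top}=A$. Extend $v$ and $F=\Lambda v-A^{ij}D_{ij}v$ to $x^1<0$ by the
rule $\bar h(t,x)=-h(t,Jx)$. Since $v=0$ on the boundary, $\bar v$ is
$C^{1,1}$ in $x$, and $\Lambda\bar v-A^{ij}D_{ij}\bar v=\bar F$ in
$\rr^{d+1}$. Put $\bar U=(\bar v,D\bar v,D^2\bar v)$, and let $h^e$ denote the
ordinary even extension of $h$ in $x^1$.

Fix $z=(t,x)$ with $x^1\ge0$. If $y\in\rr^d$ and $y^1<0$, then
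$|Jy-y|\le N|y^1|$, and so $|Jy-x|\le N|y-x|$. Changing variables by $J$, we
obtain
\[
\av{|\bar U|}_{z,r}\le N\av{|U|1_\Omega}_{z,r},\qquad
\av{|\bar F|^s}_{z,r}\le N\av{|F|^s1_\Omega}_{z,r}.
\]
Moreover, for every constant vector $C$,
\[
\int_{Q_r(z)}|U^e-C|\le2\int_{Q_r(z)\cap\{x^1>0\}}|U-C|
\le2\int_{Q_r(z)}|\bar U-C|.
\]
Hence Proposition \ref{mo}, applied to $\bar v$, gives \eqref{small} and
\eqref{unit} at $z$ with $U^e$ on the left and $U1_\Omega$, $F1_\Omega$ on the
right.

Freezing the coefficients as before, we obtain \eqref{point} for $U^e$ and
$f^e$ when $x^1\ge0$, and then for all $z$ by symmetry. Since
$[w_2^e]_{A_q(\rr^d)}\le2^qK_1$, the rest of the proof of Proposition
\ref{apriori} applies with the weight $w_1w_2^e$. The proof of Proposition
\ref{iso} also applies: extend $f\in C_0^\infty((S,\infty)\times\Omega)$ oddly
and note that $T_mf$ is odd in $x^1$. This proves \eqref{goal}.

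\subsection{The domain case}\label{domain}
Take $\theta=\gamma_0=\gamma$ and dilate by $R=(\gamma\delta R_0R_2)^{-1}$.
Then \eqref{H} holds, the boundary charts have radius at least $1/\gamma$, and
$|D\phi|,|D^2\phi|\le\gamma$.

{\em Step 1: model problems.}
Choose a smooth partition of unity $\sum_j\eta_j^2=1$ on $\overline\Omega$,
with $|D\eta_j|+|D^2\eta_j|\le N\gamma$. The $\eta_j$ are supported in balls
$B^j$ that have radii comparable to $1/\gamma$, have bounded overlap, and are
of two kinds.
\begin{itemize}
\item Interior balls lie in a cube $C_j\subset\Omega$. For these, let
$\Omega_j=\rr^d$ and let $\Psi_j$ be the identity.
\item Boundary balls lie in a chart and satisfy
$B^j\cap\Omega\subset\Psi_j(C_j)\subset\Omega$. Here $C_j$ is a cube in
$\Omega_j=\rr^d_+$ with a face on $\{y^1=0\}$, and $\Psi_j$ is the map
$y\mapsto(y^1+\phi(y'),y')$ followed by a rigid motion.
\end{itemize}
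After extending $\phi$ to a $\gamma$-Lipschitz function on $\rr^{d-1}$, each
$\Psi_j$ is a bi-Lipschitz, measure-preserving map of $\rr^d$. Let $O_j$ be
the orthogonal part of the rigid motion, and put
\[
a_j(t,y)=O_j^{\top}a(t,\Psi_j(y))O_j,\qquad L_j=\Lambda-a_j^{ik}D_{ik}.
\]
These coefficients satisfy Assumption \ref{ell} with $\delta/d$, and \eqref{H}
with $N\gamma$.

Extend $w_2\circ\Psi_j$ from $C_j$ to a weight $\omega_j$ on $\rr^d$ by
repeated reflection in the faces. Then $[\omega_j]_{A_q}\le N$. Indeed, the
$A_q$ condition holds on subcubes of $C_j$ because $\Psi_j$ is bi-Lipschitz.
Any cube no larger than $C_j$ folds, at most $2^d$-to-one, into a subcube of
$C_j$ of the same size. A larger cube is covered by copies of $C_j$ of
comparable total volume.

Therefore, for small $\gamma$, \eqref{goal} holds for each $L_j$ on
$\Omega_j$. For a finite family $(h_j)$, write
\[
\norm{(h_j)}_*=\Big\|\Big(\sum_j\norm{h_j(t,\cdot)}^q_{L_q(\Omega_j,\omega_j)}
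\Big)^{1/q}\Big\|_{L_p(\rr,w_1)}.
\]
If $v_j\in\cD_S^2(\Omega_j)$ and $U_j=(v_j,Dv_j,D^2v_j)$, then
\begin{equation}\label{vector}
\norm{(U_j)}_*\le N\norm{(L_jv_j)}_* .
\end{equation}
For $p=q$ this follows by adding the $q$th powers of the individual estimates.
Taking $\gamma$ small enough for all time weights with $A_q$ constant at most
$K'$, we obtain the general case from (F2).

{\em Step 2: patching.}
We identify functions on $C_j$ and on $\Psi_j(C_j)$ through $\Psi_j$. The
operator $\Lambda$ commutes with this identification and with $\eta_j$. The
chain and product rules thus give
\begin{equation}\label{err}
|L_j(\eta_jv)-\eta_jLv|+|L(\eta_jv)-\eta_jL_jv|\le N\gamma|U|1_{B^j}.
\end{equation}
Given $v\in\cD_S^2(\Omega)$, put $v_j=\eta_jv$, so that $v=\sum_j\eta_jv_j$.
By bounded overlap, \eqref{vector}, and \eqref{err},
\[
\norm{U}\le N\norm{(U_j)}_*\le N\norm{Lv}+N\gamma\norm{U}.
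\]
For small $\gamma$ this proves the estimate in \eqref{goal}, so $LW_S$ is
closed.

Next let $f\in X_S$ have bounded support, so that only finitely many $\eta_jf$
are nonzero. For these $j$, choose $v_j\in\cD^2_S(\Omega_j)$ with
$\norm{(L_jv_j-\eta_jf)}_*\le\gamma\norm{f}$. This is possible because $L_j$
is onto. Then $v=\sum_j\eta_jv_j$ belongs to $\cD_S^2(\Omega)$, and
\eqref{err} and \eqref{vector} give
\[
\norm{Lv-f}\le N\gamma\norm{f}+N\gamma\norm{(U_j)}_*\le N\gamma\norm{f}.
\]
For small $\gamma$, it follows by density that every $f\in X_S$ lies within
$\norm{f}/2$ of the closed subspace $LW_S$. Hence $LW_S=X_S$. This proves
\eqref{goal} and Theorem \ref{main2}. \qed

\section{Equations in divergence form}\label{sec6}

To prove Theorem \ref{main3}, we now set $U=(v,Dv)$ and
\[
Lv=\Lambda v-D_i(a^{ij}D_jv+a^iv)-b^iD_iv-cv,
\]
and we add $|a^i|\le\gamma$ to \eqref{H}. The same dilation as before achieves
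this. Let $Y=\hh^{-1}_{p,q,w}(\rr\times\Omega)$ and
$Y_S=\{D_ig_i+f:f,g_i\in X_S\}$. Let $W_S$ be the closure of
$\cD^1_S(\Omega)$ in the norm $\norm{\Lambda v}_Y+\norm{U}$. Multiplication by
$1_{t>T'}$ maps $Y$ to $Y_{T'}$. So the proof of Theorem \ref{main} reduces
the problem to \eqref{goal}, with $Y_S$ in place of $X_S$. It suffices to
bound $U$, since the equation then bounds $\Lambda v$.

\subsection{The whole space case}
If $Lv=D_ig_i+f$, then $\Lambda v-A^{ij}D_{ij}v=D_iG_i+G_0$, where
\[
G_i=g_i+(a^{ij}-A^{ij})D_jv+a^iv,\qquad G_0=f+b^iD_iv+cv.
\]
Each component of $U$ is a sum of terms $T_{(\ii\xi)^\beta/P_1}G_k$ with
$|\beta|\le2$. Hence the proof of Proposition \ref{mo} applies with
$F=(G_0,\dots,G_d)$. This $F$ satisfies \eqref{freeze} with $|f|+|g|$ in place
of $|f|$, so the proof of Proposition \ref{apriori} gives
\[
\norm{U}\le N(\norm{f}+\norm{g}).
\]
The proof of Proposition \ref{iso} is unchanged, because
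$C_0^\infty((S,\infty)\times\Omega)$ is dense in $Y_S$.

\subsection{The half space case}
Extend $v$ and $G_0$ as in Section \ref{half}, and extend the vector
$G=(G_1,\dots,G_d)$ to $x^1<0$ by $-JG(t,Jx)$. For
$\psi\in C_0^\infty(\rr^{d+1})$, the function $\psi(t,x)-\psi(t,Jx)$ vanishes
on $\{x^1=0\}$, so it may be used as a test function in the half space. Since
$JAJ^{\top}=A$, this shows that the extensions satisfy the frozen equation in
$\rr^{d+1}$. The remaining steps in Section \ref{half} are the same.

\subsection{The domain case}
Use the model operators $L_jv=\Lambda v-D_i(a_j^{ik}D_kv)$. The identification
through $\Psi_j$ replaces a pair $(f,g)$ by
$(f\circ\Psi_j,(D\Psi_j)^{-1}g\circ\Psi_j)$, and
\[
\eta_j(D_ig_i+f)=D_i(\eta_jg_i)+\eta_jf-g_iD_i\eta_j.
\]
Each of the two differences in \eqref{err} now has the form $D_ig'_i+f'$ with
$|f'|+|g'|\le N\gamma|U|1_{B^j}$. Only $|D\phi|\le\gamma$ is needed for this.
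Estimate \eqref{vector} holds with $N\norm{(|f_j|+|g_j|)}_*$ on the right for
any representations $L_jv_j=\operatorname{div}g_j+f_j$.

Step 2 of Section \ref{domain} therefore gives
$\norm{U}\le N(\norm{f}+\norm{g})$ whenever $Lv=D_ig_i+f$. It also shows that,
for all $f,g_i\in X_S$, the distance in $Y$ from $D_ig_i+f$ to $LW_S$ is at
most $N\gamma(\norm{f}+\norm{g})$. Taking the infimum over representations and
then $\gamma$ small, we conclude that $LW_S=Y_S$. This proves Theorem
\ref{main3}. \qed

\end{document}
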